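\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\BS}{\mathcal{BS}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PGU}{\operatorname{PGU}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The Baer--Suzuki property $\BS_\pi$ passes to normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a set $\pi$ of primes, a finite group is called a $\BS_\pi$-group if each of its conjugacy classes generates a $\pi$-subgroup whenever any two elements of the class do. We solve Problem 18.31 of the Kourovka notebook by showing that every normal subgroup of a $\BS_\pi$-group is a $\BS_\pi$-group. We also obtain a criterion for $\BS_\pi$ in terms of involutions and components, and determine which simple Chevalley and Steinberg groups have this property.
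\end{abstract}

\section{Introduction}

Only finite groups are considered. The letter $\pi$ stands for a set of primes and $\pi'$ for its complement. We write $\pi(n)$ and $\pi(G)$ for the sets of prime divisors of an integer $n$ and of $|G|$, and $O_\pi(G)$ for the largest normal $\pi$-subgroup of $G$.

By the Baer--Suzuki theorem \cite{Baer,Suzuki65}, an element $x\in G$ lies in $O_p(G)$ if $\langle x,x^g\rangle$ is a $p$-group for all $g\in G$. Following \cite{Revin1}, we say that $G$ \emph{satisfies $\BS_\pi$}, and write $G\in\BS_\pi$, if the same is true for $\pi$:
$$O_\pi(G)=\{x\in G\mid \langle x,x^g\rangle\text{ is a $\pi$-group for all }g\in G\}.$$
Not every group does. For instance, any two transpositions of $S_5$ generate a $\{2,3\}$-group, although $O_{\{2,3\}}(S_5)=1$. Our subject is the following question.

\medskip
\noindent{\bfseries Problem 1.} \cite[Problem 18.31]{Kour} Is every normal subgroup of a $\BS_\pi$-group a $\BS_\pi$-group?
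\medskip

If $2\notin\pi$, the answer is positive because all groups satisfy $\BS_\pi$. This was proved by Revin \cite{Revin1} and, as noted in \cite{YRV}, earlier by Tyutyanov. Revin \cite{Revin2} also showed that $\BS_\pi$ follows from the property $\mathcal D_\pi$, that is, from the conjugacy of the maximal $\pi$-subgroups. Since $\mathcal D_\pi$ passes to normal subgroups \cite{RV}, the answer is positive for $\mathcal D_\pi$-groups too. To our knowledge, the general case with $2\in\pi$ has remained open. We settle it, using the classification of finite simple groups.

\begin{thm}{\em(Main theorem)}\label{main}
For every set $\pi$ of primes, each normal subgroup of a $\BS_\pi$-group satisfies $\BS_\pi$.
\end{thm}

The property $\BS_\pi$ is not determined by composition factors, and it is lost in quotients. Indeed, if $r\notin\pi$ is a prime, then the regular wreath product $C_r\wr G$ satisfies $\BS_\pi$ for every $G$. However, $G$ and $G/O_\pi(G)$ satisfy $\BS_\pi$ simultaneously, and for the latter group we have the following criterion. Theorem~\ref{main} will be deduced from it.

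\begin{thm}\label{criterion}
A group $G$ with $O_\pi(G)=1$ satisfies $\BS_\pi$ if and only if both of the following conditions hold.
\begin{enumerate}[{\em(a)}]
\item Every involution of $G$ inverts a nontrivial $\pi'$-element of $G$.
\item $K/Z(K)\in\BS_\pi$ for every component $K$ of $G$.
\end{enumerate}
\end{thm}

For a nontrivial automorphism $x$ of a simple group $L$, let $\beta_r(x,L)$ be the least number of $L$-conjugates of $x$ that generate a subgroup of order divisible by the prime $r$. This invariant was introduced in \cite{YRV}, where the bound $\beta_r(x,L)\le\max\{11,2(r-2)\}$ was proved for odd $r\in\pi(L)$. Sharper bounds for particular families appear in \cite{YWRV,RZ}. Problem~1 requires the bound $2$ for suitable $x$ and $r$, and this is the main step of our proof. By a \emph{Chevalley or Steinberg group} we mean a group of Lie type other than a Suzuki or Ree group. The field $\F_q$ is normalized so that ${}^2A_{n-1}(q)=\PSU_n(q)$.

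\begin{thm}\label{beta}
Let $L$ be a simple Chevalley or Steinberg group over $\F_q$ of characteristic $p$. Let $x$ be either an automorphism of $L$ of odd prime order or an involution of $L$, and let $r$ be an odd prime dividing $q(q^2-1)$. Then $\beta_r(x,L)\le 2$, unless $L=\PSL_2(q)$, $q\equiv3\pmod4$, $|x|=2$ and $r=p$.
\end{thm}

For these groups, condition (b) of Theorem~\ref{criterion} thereby becomes arithmetic.

\begin{thm}\label{arithmetic}
Let $L$ be a simple Chevalley or Steinberg group over $\F_q$ that is not a $\pi$-group. Then $L\notin\BS_\pi$ if and only if one of the following holds.
\begin{enumerate}[{\em(a)}]
\item $\pi(q(q^2-1))\subseteq\pi$.
\item $L=\PSL_2(q)$, $q\equiv3\pmod4$ and $\pi(q^2-1)\subseteq\pi$.
\end{enumerate}
\end{thm}

As in \cite{GS,Guest,GGKP}, we use induction through parabolic subgroups and, for the small Ree groups, a count over maximal subgroups. Automorphisms that normalize no proper parabolic subgroup are handled uniformly by a trace congruence on the building (Lemma~\ref{trace}). The idea of using the Steinberg character modulo $p$ to study products of conjugates comes from Gow \cite{Gow}. One consequence of Lemma~\ref{trace} is that no automorphism sends every chamber to an opposite one when the rank exceeds $1$; for rank at least $3$ this was proved in \cite{DPV}.

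\section{Notation and preliminary results}

We put $[x,g]=x^{-1}x^g=(g^{-1})^xg$ and identify a group with trivial centre with its group of inner automorphisms. If $x$ is an element and $L$ a subgroup of some group, we set
$$\Pi(x,L)=\bigcup_{g\in L}\pi\bigl(\langle x,x^g\rangle\bigr).$$
This set contains the prime divisors of the order of $[x,g]$ for every $g\in L$.

\begin{lem}\label{basic}
The following statements hold.
\begin{enumerate}[{\em(a)}]
\item $G\in\BS_\pi$ if and only if $G/O_\pi(G)\in\BS_\pi$. If $O_\pi(G)=1$, then $G\notin\BS_\pi$ if and only if $\Pi(x,G)\subseteq\pi$ for some $x\in G$ of prime order.
\item Let $A\trianglelefteq M\le L$ be $x$-invariant subgroups with $Z(M/A)=1$. If $\bar x$ is the automorphism of $M/A$ induced by $x$, then $\Pi(\bar x,M/A)\subseteq\Pi(x,L)$.
\item Let $x$ be an involution of $N\trianglelefteq G$. An odd prime $r$ lies in $\Pi(x,G)$ if and only if $x$ inverts an element of order $r$ of $G$. All such elements lie in $N$, and $\Pi(x,N)=\Pi(x,G)$.
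\end{enumerate}
\end{lem}

\begin{proof}
A subgroup of $G$ is a $\pi$-group exactly when its image in $G/O_\pi(G)$ is one, and $\Pi(x^k,G)\subseteq\Pi(x,G)$ for all $k$. This gives (a). In (b), the group $\langle \bar x,\bar x^{gA}\rangle$ is a homomorphic image of $\langle x,x^g\rangle$ for $g\in M$. In (c), the groups $\langle x,x^g\rangle$ are dihedral or of order $2$, so $x$ inverts all their elements of odd order. Conversely, if $x$ inverts an element $y$ of odd order, then $y^2=[x,y]\in N\cap\langle x,x^y\rangle$.
\end{proof}

\begin{lem}\label{odd}{\em\cite[Theorem 1]{Revin1}}
If $2\notin\pi$, then every finite group satisfies $\BS_\pi$.
\end{lem}

For groups of Lie type we follow \cite{GLS}, and for buildings \cite{AB}. A group $K$ of Lie type in characteristic $p$ is always taken with trivial centre and generated by its $p$-elements; for $q\le3$ it need not be simple. We fix a Borel subgroup $B$ and put $U=O_p(B)$. Let $(W,S)$ be the Weyl group of the $BN$-pair, $w_0$ its longest element and $n_0\in K$ a representative of $w_0$. The \emph{rank} of $K$ is $|S|$.

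The nonempty simplices of the building of $K$ are the proper parabolic subgroups, and its chambers are the Borel subgroups. The group $\Aut(K)$ acts faithfully on the chambers. We denote the Weyl distance by $\delta$. Two chambers are at distance $w_0$, or \emph{opposite}, if and only if their Sylow $p$-subgroups intersect trivially.

If $K$ is a Chevalley or Steinberg group, let $Z\le Z(U)$ be the subgroup of order $q$ corresponding to the highest long root. It is a root subgroup or, in type ${}^2A_{2n}$, the centre of one. If $K$ is ${}^2B_2(q)$ or ${}^2F_4(q)$ with $q>2$, let $Z=Z(U)$, which is the centre of a nonabelian root subgroup. In all these cases $Z\trianglelefteq B$. Put
$$Z^-=Z^{n_0},\qquad K_0=\langle Z,Z^-\rangle .$$
Then $K_0\simeq{}^2B_2(q)$ in types ${}^2B_2$ and ${}^2F_4$. In the other types $K_0$ is the image of a homomorphism $\phi\colon\SL_2(q)\to K$ with central kernel, and $Z$ and $Z^-$ consist of the elements
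$$z(t)=\phi\begin{pmatrix}1&t\\0&1\end{pmatrix}\quad\text{and}\quad z^-(t)=\phi\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad t\in\F_q,$$
respectively; see \cite[\S\S3.2, 3.3]{GLS}.

\begin{lem}\label{lie}
Let $K$ be a group of Lie type and $P$ a proper parabolic subgroup.
\begin{enumerate}[{\em(a)}]
\item Every automorphism of $K$ is a product of an inner, a diagonal, a field and a graph automorphism. Those of the last three kinds normalize $B$ and permute the root subgroups. They preserve root lengths, apart from the exceptional graph automorphisms of $B_2(2^k)$, $F_4(2^k)$ and $G_2(3^k)$. In these groups the automorphisms preserving root lengths form a subgroup of index $2$. {\em\cite[2.5.1, 2.5.12]{GLS}}
\item Let $K$ be a Chevalley or Steinberg group over $\F_q$. The quotient of $O^{p'}(P/O_p(P))$ by its centre is a direct product of Chevalley or Steinberg groups of smaller rank over extensions of $\F_q$, one for each connected component of the diagram of $P$. {\em\cite[2.6.5]{GLS}}
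\item If $K$ is simple, then $C_{\Aut(K)}(O_p(P))$ is a $p$-group. An automorphism that normalizes a nontrivial $p$-subgroup of $K$ normalizes a proper parabolic subgroup. {\em\cite[2.6.5, 3.1.3--3.1.5]{GLS}}
\item If $K$ is simple and is $\PSL_2(q)$, a Suzuki group or a Ree group, then every element of odd prime order of $\Aut(K)\setminus K$ is conjugate in $\Aut(K)$ to a field automorphism. {\em\cite[4.9.1]{GLS}}
\end{enumerate}
\end{lem}

\begin{lem}\label{root}
Let $K$ be a simple group of Lie type, not of type ${}^2G_2$ and not the Tits group. Then $\Pi(z,\Aut(K))\subseteq\pi(K_0)$ for every $z\in Z$.
\end{lem}

\begin{proof}
Let $a\in\Aut(K)$. By Lemma~\ref{lie}(a) and the Bruhat decomposition, $a=a_1b_1nb_2$, where $a_1$ is a product of diagonal, field and graph automorphisms, $b_1,b_2\in B$, and $n$ represents an element of $W$. The subgroup $Z_1=Z^{a_1}$ is normal in $B$, and is either $Z$ or a short root subgroup. Hence $\langle Z,Z^a\rangle$ is conjugate to $\langle Z,Z_1^n\rangle$. If the root subgroups containing $Z$ and $Z_1^n$ are opposite, then $Z_1^n=Z^-$ and this group is $K_0$. Otherwise the two roots lie in a common positive system, and it is a $p$-group.
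\end{proof}

The \emph{support} of $w\in W$ is the set of elements of $S$ occurring in a reduced expression for $w$.

\begin{lem}\label{trace}
Suppose that an automorphism $x$ of a group $K$ of Lie type normalizes no proper parabolic subgroup. If $w\in W$ has support $S$, then $\delta(c^x,c)=w$ for some chamber $c$.
\end{lem}

\begin{proof}
Let $V$ be the $\F_p$-space whose basis is the set of chambers. For $v\in W$ define an operator $T_v$, written on the right, by $cT_v=\sum_{\delta(c,d)=v}d$. The number of chambers in a panel is congruent to $1$ modulo $p$. Hence, for $s\in S$, the Hecke relations read
\begin{equation}\label{hecke}
T_vT_s=\begin{cases}T_{vs}&\text{if }\ell(vs)>\ell(v),\\ -T_v&\text{if }\ell(vs)<\ell(v).\end{cases}
\end{equation}
Put $\St=\bigcap_{s\in S}\ker(1+T_s)$. This subspace is invariant under $x$, and each $T_v$ acts on it as $(-1)^{\ell(v)}$. By \eqref{hecke}, $VT_{w_0}\subseteq\St$.

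If $v\ne w_0$, then $\ell(vs)>\ell(v)$ for some $s\in S$. So, for any $u\in W$ with support $S$, relations \eqref{hecke} give $T_vT_u=\pm T_{v'}$ with $\ell(v')>\ell(v)$. Conjugation by $x$ permutes the operators $T_u$ through a symmetry of the diagram. Therefore, for $m=\ell(w_0)$, we have
$$(T_wx)^m=T_{u_1}\cdots T_{u_m}x^m=\pm T_{w_0}x^m,$$
where every $u_i$ has support $S$. Thus $T_wx$ is nilpotent on $V/\St$, and
$$\tr(T_wx,V)=(-1)^{\ell(w)}\tr(x,\St).$$

A vector lies in $\St$ exactly when its coefficients sum to zero over each panel. So, if chambers are oriented by their types, $\St$ is the top reduced homology group of the building over $\F_p$. The action of $x$ on homology agrees with its action on $\St$ up to a sign. All other reduced homology groups vanish by the Solomon--Tits theorem \cite[Theorem~4.73]{AB}. Since $x$ stabilizes no nonempty simplex, its trace on the augmented chain complex is $1$ in degree $-1$ and $0$ in the other degrees. The Hopf trace formula now gives $\tr(x,\St)=\pm1$.

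Hence $\tr(T_wx,V)\ne0$. This trace is the number of chambers $c$ with $\delta(c^x,c)=w$, reduced modulo $p$.
\end{proof}

We call an automorphism of a Chevalley or Steinberg group \emph{admissible} if it has odd prime order or is an inner-diagonal involution.

\begin{lem}\label{semisimple}
Let $x$ be an admissible automorphism of a Chevalley or Steinberg group $K$ over $\F_q$. Then $\Pi(x,K)$ contains every odd prime $r$ dividing $q^2-1$.
\end{lem}

\begin{proof}
We use induction on the rank of $K$ and distinguish two cases.

\smallskip
{\it Case} 1: \emph{$x$ sends some chamber to an opposite one.} After conjugation, $B^x=B^{n_0}$. So $xn_0^{-1}$ normalizes $B$, and it is a product of an element of $B$ and of diagonal, field and graph automorphisms. As $x$ is admissible, no exceptional graph automorphism occurs, and the field factor has odd order (possibly $1$). The field factor acts semilinearly on the parameter of $Z$, and the other factors multiply the parameter by constants. Hence
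$$z(t)^x=z^-(ct^\sigma)\qquad(t\in\F_q)$$
for some $c\in\F_q^*$ and some $\sigma\in\Aut(\F_q)$ of odd order. Consequently, $[x,z(t)]=z^-(-ct^\sigma)z(t)$ is the image under $\phi$ of a matrix with trace $2-ctt^\sigma$.

If $t^\sigma=t^{-1}$, then $t=t^{-1}$, because $\sigma$ has odd order. So the endomorphism $t\mapsto tt^\sigma$ of $\F_q^*$ has kernel $\{\pm1\}$, and its image is the group of squares.

Choose $\varepsilon=\pm1$ so that $r$ divides $q-\varepsilon$, and let $T$ be the subgroup of order $q-\varepsilon$ of $\F_{q^2}^*$. For $1\ne\lambda\in T$ put $d(\lambda)=2-\lambda-\lambda^{-1}\in\F_q^*$. It suffices to find $\lambda\in T$ of order divisible by $r$ such that $d(\lambda)/c$ is a square in $\F_q$. Indeed, one of the above matrices then has eigenvalues $\lambda$ and $\lambda^{-1}$, so its image has order divisible by $r$.

If $q$ is even, any $\lambda$ of order $r$ will do. Let $q$ be odd, and write $\lambda=\mu^2$ with $\mu$ in the algebraic closure of $\F_q$. Then $\eta=\mu^{q-\varepsilon}$ equals $1$ if $\lambda$ is a square in $T$, and $-1$ otherwise. Moreover,
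$$-d(\lambda)=(\mu-\mu^{-1})^2,\qquad(\mu-\mu^{-1})^q=\eta\varepsilon(\mu-\mu^{-1}).$$
Thus $-d(\lambda)$ is a square in $\F_q$ if and only if $\eta=\varepsilon$. Take $\lambda_1\in T$ of order $r$ and a generator $\lambda_2$ of $T$. The first is a square in $T$ and the second is not. So $d(\lambda_1)$ and $d(\lambda_2)$ lie in different square classes of $\F_q^*$, and one of $\lambda_1,\lambda_2$ is as required.

\smallskip
{\it Case} 2: \emph{$x$ sends no chamber to an opposite one.} In rank $1$ distinct chambers are opposite, so the rank is at least $2$. By Lemma~\ref{trace} with $w=w_0$, the automorphism $x$ normalizes a proper parabolic subgroup.

We claim that $x$ normalizes a proper parabolic subgroup $P$ and moves some Borel subgroup contained in $P$. Suppose not. Then $x$ fixes a chamber. The permutation of $S$ induced by $x$ is trivial or is the triality of $D_4$, so each of its orbits $J$ is a proper subset of $S$. If $x$ fixes a chamber $c$, it normalizes the parabolic subgroup of type $J$ containing $c$, and hence fixes all Borel subgroups in it. Thus $x$ fixes every chamber adjacent to $c$. By connectedness $x$ fixes all chambers, so $x=1$, a contradiction.

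Let $K_1\times\dots\times K_m$ be the section of $P$ described in Lemma~\ref{lie}(b). Its Sylow $p$-subgroups correspond to the Borel subgroups in $P$, so $x$ acts on it nontrivially. Also, $x$ permutes the factors $K_j$, and $r$ divides the order of each of them. If $K_j^x\ne K_j$ for some $j$, take $k\in K_j$ of order $r$; then $(k^{-1})^xk$ has order $r$. Otherwise $x$ induces an admissible automorphism of some $K_j$, and induction applies. In both cases $r\in\Pi(x,K)$ by Lemma~\ref{basic}(b).
\end{proof}

\begin{lem}\label{unipotent}
Let $L$ be a simple Chevalley or Steinberg group over $\F_q$ of odd characteristic $p$. Let $x$ be an automorphism of odd prime order or an involution of $L$. If $p\notin\Pi(x,L)$, then $L=\PSL_2(q)$, $q\equiv3\pmod4$ and $|x|=2$.
\end{lem}

\begin{proof}
Clearly $|x|\ne p$. If $u$ and $u^x$ lie in a common $p$-subgroup of $L$, then $[x,u]$ is a $p$-element, so $u^x=u$. Hence $x$ centralizes every $p$-subgroup of $L$ that it normalizes. By Lemma~\ref{lie}(c), $x$ normalizes neither a proper parabolic subgroup nor a nontrivial $p$-subgroup.

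For every Sylow $p$-subgroup $Q$ of $L$, the same observation shows that $x$ centralizes $Q\cap Q^{x^{-1}}$. So this intersection is trivial, and $x$ sends every chamber to an opposite one. Now Lemma~\ref{trace} implies that a Coxeter element of $W$ equals $w_0$. Since $W$ is irreducible, $L$ has rank $1$. Thus $L$ is $\PSL_2(q)$ or $\PSU_3(q)$, and $x$ fixes no chamber.

Every involution of $\PSU_3(q)$, and of $\PSL_2(q)$ with $q\equiv1\pmod4$, fixes a chamber. So it remains to exclude the case where $|x|$ is odd.

Let $L=\PSL_2(q)$. Field automorphisms fix chambers, so $x\in L$ by Lemma~\ref{lie}(d). Then $x$ is the image of a matrix of $\SL_2(q)$ with trace $a\notin\{0,2,-2\}$. All matrices with this trace are conjugate in $\SL_2(q)$, and
$$\begin{pmatrix}a&-1\\1&0\end{pmatrix}\begin{pmatrix}0&-1\\1&a\end{pmatrix}=-\begin{pmatrix}1&2a\\0&1\end{pmatrix}.$$
So a product of two conjugates of $x$ has order $p$, a contradiction.

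Let $L=\PSU_3(q)$, and let $c$ be a chamber. The stabilizer $L_c\cap L_{c^x}$ is cyclic of even order; let $k$ be its involution. Both $k$ and $k^x$ lie in $L_{c^x}$, and $L_{c^x}/O_p(L_{c^x})$ is cyclic. Hence $[x,k]=k^xk$ is a $p$-element, and so $k^x=k$. Therefore $x$ normalizes $M=O^{p'}(C_L(k))\simeq\SL_2(q)$. The centres of $O_p(L_c)$ and $O_p(L_{c^x})$ are distinct Sylow $p$-subgroups of $M$, and $x$ maps the first to the second. Thus $x$ induces an automorphism of order $|x|$ of $M/Z(M)\simeq\PSL_2(q)$. Here $q>3$, because $\Aut(\PSL_2(3))\simeq S_4$ and $|x|\notin\{2,p\}$. By the case already treated and Lemma~\ref{basic}(b), we get $p\in\Pi(x,L)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{beta} and~\ref{arithmetic}]
Theorem~\ref{beta} combines Lemmas~\ref{semisimple} and~\ref{unipotent}.

Let $L$ be as in Theorem~\ref{arithmetic}, so that $O_\pi(L)=1$. If $L\notin\BS_\pi$, then $2\in\pi$ by Lemma~\ref{odd}, and $\Pi(x,L)\subseteq\pi$ for some $x\in L$ of prime order. Theorem~\ref{beta} yields (a) or (b).

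Conversely, if (a) holds, then $L\notin\BS_\pi$ by Lemma~\ref{root}. If (b) holds, the Borel subgroups of $L$ have odd order. So an involution $x\in L$ inverts no element of order $p$, and $\Pi(x,L)\subseteq\pi(q^2-1)\subseteq\pi$ by Lemma~\ref{basic}(c).
\end{proof}

Two more lemmas are needed for the Suzuki and Ree groups.

\begin{lem}\label{suzuki}
If $L={}^2B_2(q)$ with $q>2$ and $1\ne x\in\Aut(L)$, then $\Pi(x,L)$ contains every odd prime divisor of $|L|$.
\end{lem}

\begin{proof}
We use the following facts from \cite{Suzuki62}. The group $L$ is doubly transitive on the chambers, and $|\Out(L)|$ is odd. Every involution lies in $Z_c=Z(O_2(L_c))$ for a unique chamber $c$. For $c\ne d$, the group $H=L_c\cap L_d$ is cyclic of order $q-1$ and acts regularly on $Z_c\setminus\{1\}$ and on $Z_d\setminus\{1\}$. It is inverted by an involution $n$ that interchanges $c$ and $d$. Finally, every element of odd prime order is a product of two involutions.

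Choose $c$ with $d=c^x\ne c$, and write $x=nb$. Then $b$ fixes $d$, so it induces an automorphism $\sigma$ of $L_d/O_2(L_d)\simeq H$. This automorphism has odd order, since $H$ is abelian and $|\Out(L)|$ is odd. For $h\in H$ we have $h^x\equiv(h^\sigma)^{-1}$ modulo $O_2(L_d)$.

Fix an involution $u\in Z_c$ and put $v=u^x\in Z_d$. Then
$$[x,u^h]=v^{(h^\sigma)^{-1}}u^h\quad\text{is conjugate to}\quad v^{(hh^\sigma)^{-1}}u.$$
The map $h\mapsto hh^\sigma$ is bijective on $H$, because $|H|$ and $|\sigma|$ are odd. So every product $v'u$ with $1\ne v'\in Z_d$ is conjugate to some $[x,u^h]$. Every pair of noncommuting involutions is conjugate to such a pair $(v',u)$, and the lemma follows.
\end{proof}

\begin{lem}\label{ree}
Let $L={}^2G_2(q)$ with $q>3$, and let $x$ be a field automorphism of prime order $s$. Then $\langle x,x^g\rangle=L\langle x\rangle$ for some $g\in L$.
\end{lem}

\begin{proof}
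Write $q=q_0^s$ and $C=C_L(x)={}^2G_2(q_0)$. Then $|C|<q^{7/s}$ and $|L|=q^3(q^3+1)(q-1)>0.96\,q^7$. By \cite[Theorem~C]{Kleidman}, a maximal subgroup of $L\langle x\rangle$ other than $L$ is the normalizer of a maximal subgroup $M$ of $L$. There is one $L$-class of subgroups $M$ of each of the following types:
\begin{enumerate}[(i)]
\item a Borel subgroup, of index $q^3+1$;
\item an involution centralizer $2\times\PSL_2(q)$, of index $q^2(q^2-q+1)$;
\item three subgroups of orders $6(q+1)$ and $6(q\pm\sqrt{3q}+1)$;
\item ${}^2G_2(q^{1/l})$, for each prime $l$ dividing $\log_3q$.
\end{enumerate}
Let $f(M)$ be the number of $x$-invariant conjugates of $M$. The proportion of $g\in L$ with $\langle x,x^g\rangle\ne L\langle x\rangle$ is at most
$$\Sigma=\sum_M\frac{f(M)^2}{|L:M|},$$
where $M$ runs over representatives of these classes. We show that $\Sigma<1$.

Let $\nu(M)$ be the number of $L$-conjugates of $x$ normalizing $M$. These conjugates lie in one coset of $M$, so double counting gives $f(M)=|C|\,\nu(M)/|M|\le|C|$. Hence the term of $\Sigma$ corresponding to $M$ is less than
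\begin{equation}\label{crude}
|M|\,q^{14/s-7}/0.96 .
\end{equation}
If $s\ge5$, then $q\ge3^5$ and $\sum_M|M|<2q^4$. So $\Sigma<2q^{-1/5}/0.96<1$.

Let $s=3$, so that $q\ge27$. In case (i), $f(M)=q_0^3+1=q+1$. In case (ii), $f(M)$ is the number of involutions of $C$, which is less than $q^{4/3}$. These two terms sum to less than $(q+1+q^{2/3})/(q^2-q+1)<0.06$. By \eqref{crude}, the terms of type (iii) sum to less than $18(q+1)q^{-7/3}/0.96<0.25$. Terms of type (iv) with $l\ge5$ occur only if $q\ge3^{15}$, and they sum to less than $q^{-14/15}\log_3q/0.96<0.01$.

The remaining term corresponds to $M=C$. A conjugate of $x$ normalizing $C$ has the form $yx$ with $y\in C$ and $y^3=1$. The group $C$ has at most $(q_0^3+1)(q_0^3-1)+1=q_0^6$ elements of $3$-power order, and $q_0^6<|C|/2$. So $f(C)<|C|/2$, and this term is less than $|C|^3/(4|L|)<0.27$. Altogether $\Sigma<0.6$.
\end{proof}

\section{Proof of the main theorem}

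The core of the proof is the following statement about simple groups.
\begin{equation}\label{star}\tag{$*$}
\parbox{0.85\textwidth}{Let $2\in\pi$ and let $L$ be a nonabelian simple group. Suppose that $\Pi(x,L)\subseteq\pi$, where $x$ is an automorphism of $L$ of odd prime order or an involution of $L$. Then $\Pi(z,\Aut(L))\subseteq\pi$ for some nontrivial $z\in L$.}
\end{equation}
In Steps 1--4 we assume that $(L,x)$ is a counterexample to \eqref{star} and reach a contradiction. Steps 5 and 6 derive Theorems~\ref{criterion} and~\ref{main}.

\bigskip
{\bf Step 1.} \emph{$L$ is not a $\pi$-group and $|x|$ is odd. If $x\in L$, then the $L$-class of the subgroup $\langle x\rangle$ is not invariant under $\Aut(L)$.}
\medskip

If $L$ is a $\pi$-group, any nontrivial $z\in L$ satisfies the conclusion of \eqref{star}. If $|x|=2$, then $z=x$ does so by Lemma~\ref{basic}(c). Suppose that $x\in L$ and that the class of $\langle x\rangle$ is invariant. For each $a\in\Aut(L)$ there is then $g\in L$ with $\langle x,x^a\rangle=\langle x,x^g\rangle$, and again we can take $z=x$.

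\bigskip
{\bf Step 2.} \emph{$L$ is not sporadic, not the Tits group, and not $A_n$ with $n\ne6$.}
\medskip

For these groups $|\Out(L)|\le2$, so $x\in L$. If $L$ is sporadic or the Tits group, the tables of \cite{Atlas} show that two classes of elements of odd prime order that are fused in $\Aut(L)$ are algebraically conjugate. This contradicts Step~1.

Let $L=A_n$ and $s=|x|$. If $x$ has at least two $s$-cycles, it is centralized by an odd permutation interchanging two of them. If $x$ is an $s$-cycle, then $\langle x\rangle$ is normalized by an $(s-1)$-cycle, which is odd. In both cases the class of $\langle x\rangle$ is invariant under $\Aut(L)=S_n$, contrary to Step~1.

\bigskip
{\bf Step 3.} \emph{$L$ is not a Chevalley or Steinberg group.}
\medskip

Otherwise Theorem~\ref{beta} and the assumption $2\in\pi$ give $\pi(q(q^2-1))\subseteq\pi$. By Lemma~\ref{root}, any nontrivial $z\in Z$ satisfies the conclusion of \eqref{star}. This step also covers $A_6\simeq\PSL_2(9)$, $G_2(2)'\simeq\PSU_3(3)$ and ${}^2G_2(3)'\simeq\PSL_2(8)$.

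\bigskip
{\bf Step 4.} \emph{Statement \eqref{star} holds.}
\medskip

By the classification and Steps 2 and 3, $L$ is ${}^2B_2(q)$, ${}^2G_2(q)$ or ${}^2F_4(q)$, where $q>p$ and $p$ is the characteristic. So $L$ is the group of fixed points of a Steinberg endomorphism of a simply connected simple algebraic group $\overline L$. The group $\Out(L)$ is generated by the image of the standard Frobenius map $\varphi$, which raises the elements of a maximal torus of $\overline L$ to their $p$th powers.

Suppose that $x\in L$. If $|x|\ne p$, then $x^\varphi$ and $x^p$ are conjugate in $\overline L$. Centralizers of semisimple elements of $\overline L$ are connected, so these elements are conjugate in $L$ by the Lang--Steinberg theorem. If $|x|=p$, then $p=3$ and $L={}^2G_2(q)$. This group has two classes of subgroups of order $3$, with centralizers of orders $q^3$ and $2q^2$ \cite{Ward}. In either case the class of $\langle x\rangle$ is invariant under $\Aut(L)$, contrary to Step~1.

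Hence $x\notin L$, and by Lemma~\ref{lie}(d) we may assume that $x$ is a field automorphism. If $L={}^2G_2(q)$, then $L$ is a $\pi$-group by Lemma~\ref{ree}, contrary to Step~1. In the other two cases, $x$ normalizes $L_0=\langle Z,Z^-\rangle\simeq{}^2B_2(q)$ and acts on it nontrivially. Lemmas~\ref{suzuki} and~\ref{basic}(b), together with $2\in\pi$, give $\pi(L_0)\subseteq\pi$. By Lemma~\ref{root}, any nontrivial $z\in Z$ satisfies the conclusion of \eqref{star}. This final contradiction proves \eqref{star}.

\bigskip
{\bf Step 5.} \emph{Theorem~\ref{criterion} holds.}
\medskip

If $2\notin\pi$, then $G\in\BS_\pi$ and (b) holds by Lemma~\ref{odd}, while (a) holds because an involution inverts itself. So let $2\in\pi$. By Lemma~\ref{basic}(c), condition (a) then says that $\Pi(x,G)\not\subseteq\pi$ for every involution $x\in G$.

As $O_\pi(G)=1$, the Fitting subgroup $F(G)$ is a $\pi'$-group, and so is $Z(K)$ for every component $K$. By the Schur--Zassenhaus theorem, a central extension of a $\pi$-group by a $\pi'$-kernel is a direct product. If $K/Z(K)$ were a $\pi$-group, the perfect group $K$ would therefore be a subnormal $\pi$-subgroup of $G$, which is impossible. Thus $O_\pi(K/Z(K))=1$.

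Suppose that $G\in\BS_\pi$. Then (a) holds by Lemma~\ref{basic}(a). Assume that $L=K/Z(K)\notin\BS_\pi$ for some component $K$. By Lemma~\ref{basic}(a) and \eqref{star}, there is a nontrivial $z\in L$ with $\Pi(z,\Aut(L))\subseteq\pi$. Choose a $\pi$-element $y\in K$ that maps to $z$, and let $g\in G$.

If $K^g\ne K$, then $y$ and $y^g$ commute, so they generate a $\pi$-group. If $K^g=K$, then the image of $Y=\langle y,y^g\rangle$ in $L$ is a $\pi$-group. So $Y$ is the direct product of $Y\cap Z(K)$ and a $\pi$-group. Being generated by $\pi$-elements, $Y$ is itself a $\pi$-group. Hence $\Pi(y,G)\subseteq\pi$ with $y\ne1$, contrary to $G\in\BS_\pi$. This proves (b).

Conversely, suppose that (a) and (b) hold but $G\notin\BS_\pi$. Take $x\in G$ of prime order with $\Pi(x,G)\subseteq\pi$. By (a), the order of $x$ is odd. For $f\in F(G)$, the commutator $[x,f]$ is both a $\pi$-element and a $\pi'$-element, so $x$ centralizes $F(G)$.

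Next, $x$ normalizes every component $K$. Indeed, choose a $\pi'$-element $k\in K\setminus Z(K)$. If $K^x\ne K$, then $[x,k]=(k^{-1})^xk$ is a product of two commuting $\pi'$-elements. It is nontrivial because $K\cap K^x\le Z(K)$, and this contradicts $\Pi(x,G)\subseteq\pi$.

The generalized Fitting subgroup satisfies $C_G(F^*(G))\le F(G)$, and $x\notin F(G)$. So $x$ acts nontrivially on some component $K$. Since $K$ is perfect, $x$ induces a nontrivial automorphism $\bar x$ of $L=K/Z(K)$. By Lemma~\ref{basic}(b), $\Pi(\bar x,L)\subseteq\pi$. Now \eqref{star} provides a nontrivial $z\in L$ with $\Pi(z,L)\subseteq\pi$. As $O_\pi(L)=1$, this contradicts (b).

\bigskip
{\bf Step 6.} \emph{Theorem~\ref{main} holds.}
\medskip

Let $N\trianglelefteq G\in\BS_\pi$. By Lemma~\ref{odd}, we may assume that $2\in\pi$. Since $N\cap O_\pi(G)=O_\pi(N)$, Lemma~\ref{basic}(a) allows us to factor out $O_\pi(G)$ and assume that $O_\pi(G)=O_\pi(N)=1$.

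Then $G$ satisfies both conditions of Theorem~\ref{criterion}. Condition (a) passes to $N$ by Lemma~\ref{basic}(c). Condition (b) passes to $N$ because every component of $N$ is a component of $G$. Applying Theorem~\ref{criterion} to $N$, we obtain $N\in\BS_\pi$. \qed

\begin{thebibliography}{99}

\bibitem{AB} Abramenko P., Brown K.S.: Buildings: Theory and Applications. Graduate Texts in Mathematics 248, Springer (2008).

\bibitem{Baer} Baer R.: Engelsche Elemente Noetherscher Gruppen. Math. Ann. 133, 256--270 (1957).

\bibitem{Atlas} Conway J.H., Curtis R.T., Norton S.P., Parker R.A., Wilson R.A.: Atlas of Finite Groups. Clarendon Press, Oxford (1985).

\bibitem{DPV} Devillers A., Parkinson J., Van Maldeghem H.: Automorphisms and opposition in twin buildings. arXiv:1203.6172.

\bibitem{GGKP} Gordeev N., Grunewald F., Kunyavskii B., Plotkin E.: From Thompson to Baer--Suzuki: a sharp characterization of the solvable radical. J. Algebra 323, 2888--2904 (2010).

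\bibitem{GLS} Gorenstein D., Lyons R., Solomon R.: The Classification of the Finite Simple Groups, Number 3. Amer. Math. Soc., Providence, RI (1998).

\bibitem{Gow} Gow R.: Commutators in finite simple groups of Lie type. Bull. London Math. Soc. 32, 311--315 (2000).

\bibitem{Guest} Guest S.: A solvable version of the Baer--Suzuki theorem. Trans. Amer. Math. Soc. 362, 5909--5946 (2010).

\bibitem{GS} Guralnick R.M., Saxl J.: Generation of finite almost simple groups by conjugates. J. Algebra 268, 519--571 (2003).

\bibitem{Kour} Khukhro E.I., Mazurov V.D. (Eds.): Unsolved Problems in Group Theory. The Kourovka Notebook. arXiv:1401.0300.

\bibitem{Kleidman} Kleidman P.B.: The maximal subgroups of the Chevalley groups $G_2(q)$ with $q$ odd, the Ree groups ${}^2G_2(q)$, and their automorphism groups. J. Algebra 117, 30--71 (1988).

\bibitem{Revin1} Revin D.O.: On Baer--Suzuki $\pi$-theorems. Siberian Math. J. 52 (2), 340--347 (2011).

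\bibitem{Revin2} Revin D.O.: On a relation between the Sylow and Baer--Suzuki theorems. Siberian Math. J. 52 (5), 904--913 (2011).

\bibitem{RV} Revin D.O., Vdovin E.P.: Hall subgroups of finite groups. Contemp. Math. 402, 229--265 (2006).

\bibitem{RZ} Revin D.O., Zavarnitsine A.V.: Refined conjugate generation in sporadic groups. arXiv:2602.18027.

\bibitem{Suzuki62} Suzuki M.: On a class of doubly transitive groups. Ann. of Math. 75, 105--145 (1962).

\bibitem{Suzuki65} Suzuki M.: Finite groups in which the centralizer of any element of order 2 is 2-closed. Ann. of Math. 82, 191--212 (1965).

\bibitem{Ward} Ward H.N.: On Ree's series of simple groups. Trans. Amer. Math. Soc. 121, 62--89 (1966).

\bibitem{YRV} Yang N., Revin D.O., Vdovin E.P.: Baer--Suzuki theorem for the $\pi$-radical. Israel J. Math. 245 (1), 173--207 (2021).

\bibitem{YWRV} Yang N., Wu Z., Revin D.O., Vdovin E.P.: On the sharp Baer--Suzuki theorem for the $\pi$-radical. arXiv:2105.02442.

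\end{thebibliography}

\end{document}
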